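# Thresholds and rates for the decay of superflow in Bose-Hubbard circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Between the Landau border and the dynamical instability, a flow-state of a Bose-Hubbard ring is linearly stable but is not protected by energy conservation. We show that this region splits into infinitely many bands, and find their borders exactly. In band $r$ the leading decay process creates $r$ quasi-particles from the vacuum. For every $r$ its coupling is nonzero almost everywhere, and the golden-rule rate per site scales as $\nu^{2-r}$, where $\nu$ is the filling. For $r=3$ we obtain the coupling in closed form, and prove from the exact many-body dynamics that the flow-state of a large ring decays exponentially. For finite rings we prove lifetime bounds to all orders, which Beliaev and Landau resonances do not affect.

## I. Introduction

A persistent current is an excited state, so its survival requires an explanation. For a condensate in a lattice there are two standard ones. Below the Landau velocity every quasi-particle costs energy. Above it the Bogoliubov frequencies remain real up to a phase twist of $\pi/2$ per site, and the flow is called dynamically stable [1,2]. In this intermediate region decay is usually attributed to a thermal cloud [3], or to quantum phase slips, whose rate is exponentially small in the semiclassical limit [4,5].

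Arwas and Cohen [6] identified another mechanism. Three quasi-particles can be created at no energy cost, and the ring then behaves like Cherry's unstable Hamiltonian [7]; see also [8]. They mapped the resonance lines for $M=4,5,10$ sites, gave a formula for $M=4$, and studied an isolated resonance by a secular approximation and simulations. They expected the lines to become dense but of measure zero for $M\to\infty$, because the continuous ring is integrable. Later work addressed the global phase space of the trimer [9], and combined Bogoliubov regime diagrams with numerical tomography of the spectrum [10].

These works leave open where resonances of a given order can occur for arbitrary $M$, whether their couplings vanish, and what they do to a large quantum ring. We answer these questions here. In particular, at a fixed twist per site the resonances give a positive decay rate at almost every point of the intermediate region. This rate is a power of the inverse filling.

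Several tools are borrowed: the density-phase expansion [11], the exponential ansatz [12], and the extraction of threshold amplitudes from classical solutions [13]. Exponential decay into a dense discrete spectrum was recently proved for Friedrichs models [14], which also serve as approximations for Beliaev damping [15]. Our decay law concerns the full Bose-Hubbard Hamiltonian (BHH).

**Outline.–** Section II defines the model, and Section III presents the regime diagram. Section IV bounds the lifetime in a finite ring. Sections V and VI treat the triplet resonances and the exponential decay, and Section VII treats the higher bands. The proofs are in the Appendices.

## II. Circuit Hamiltonian

Consider $N$ bosons on a ring of $M$ sites with Sagnac phase $\Phi$. After gauging away the winding number $m$ of the flow,

$$
\mathcal H=\sum_{j=1}^M\Big[\frac U2 n_j(n_j-1)-\frac K2\big(e^{ip}a_{j+1}^\dagger a_j+\text{h.c.}\big)\Big],\qquad p=\frac{\Phi-2\pi m}{M}. \tag{1}
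$$

We take $U,K>0$ and $0\le p<\pi/2$. Negative $p$ follows by reflection.

**Model parameters.–** We use

$$
\nu=\frac NM+\frac12,\quad \varepsilon=\nu^{-1/2},\quad g=\nu U,\quad J=K\cos p,\quad \gamma=\frac gJ,\quad \tau=\tan p. \tag{2}
$$

All limits are taken at fixed $K,g,p$. For large $\nu$, the parameter $u=NU/K$ of [6] is $Mg/K$.

**The flow-state.–** Write $n_j=N/M+\sqrt\nu\,x_j$. Appendix A gives a controlled expansion

$$
\mathcal H\simeq E_0+H_2+\varepsilon H_3+\varepsilon^2H_4+\dots,\qquad H_2=\sum_q\omega_qc_q^\dagger c_q, \tag{3}
$$

where $q=2\pi\ell/M\in(0,2\pi)$. With $\theta=q/2$ and $s=\sin\theta$,

$$
\omega_q=2J\,(e-\tau s\cos\theta),\qquad e=s\sqrt{s^2+\gamma},\qquad z=\frac{s}{\sqrt{s^2+\gamma}}. \tag{4}
$$

Here $z$ is the static structure factor. The flow-state is the quasi-particle vacuum, read as an $N$-particle wavefunction:

$$
\langle n_1\dots n_M|\Psi\rangle\propto\exp\Big[-\sum_q\frac{|x_q|^2}{4z_q}\Big],\qquad x_q=M^{-1/2}\sum_je^{-iqj}x_j. \tag{5}
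$$

It is the coherent flow-state of [6] with its Bogoliubov squeezing included. We study its survival probability under the exact dynamics,

$$P(t)=|\langle\Psi|e^{-i\mathcal Ht}|\Psi\rangle|^2 .$$

## III. The regime diagram

A set of $r$ quasi-particles can be created from the vacuum only if

$$
q_1+\dots+q_r=0 \pmod{2\pi},\qquad E\equiv\omega_{q_1}+\dots+\omega_{q_r}=0. \tag{6}
$$

We call this a resonance of order $r$. Define $\tau_2=\infty$ and

$$
\tau_r=\frac{\sqrt{\gamma+\sin^2(\pi/r)}}{\cos(\pi/r)},\qquad r\ge3. \tag{7}
$$

**Theorem 1.** *If $\tau<\tau_r$, any $r$ or fewer quasi-particles of zero total quasi-momentum satisfy*

$$
E\ \ge\ 2J\Big(1-\frac{\tau}{\tau_r}\Big)\sum_ie_i\ >\ 0. \tag{8}
$$

*If $\tau\ge\tau_r$, Eq. (6) has solutions with real $q_i\in(0,2\pi)$.*

The proof is in Appendix B. The channel opens with an umklapp process in which all $q_i=2\pi/r$. Thus the threshold of order $r$, for rings of every size, is the Landau border of the $r$-site ring. In the original parameters it reads

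$$
\cos^2p+\frac gK\cos p=\cos^2\frac\pi r. \tag{9}
$$

For $r=2$ this is the dynamical instability, and for $r\to\infty$ it is the Landau border of the infinite lattice. We call the region $\tau_r<\tau<\tau_{r-1}$ *band $r$*. For weak interaction its lower border tends to $p=\pi/r$.

**The continuum limit.–** By Eq. (9), a resonance requires $r\ge\pi/p$. At fixed total phase $\phi=Mp$, the lowest order is therefore at least $\pi M/\phi$. This explains how the resonances disappear on a continuous ring, as anticipated in [6]. At fixed $p$ they persist.

## IV. Metastability

**Theorem 2.** *Fix $M$. Suppose that the ring has no resonance (6) of order $\le r$, which is guaranteed if $\tau<\tau_r$. Then, for large $N$ and all $t\ge0$,*

$$
1-P(t)\le C\,(\varepsilon+\varepsilon^{r-1}t)^2, \tag{10}
$$

*with $C$ independent of $N$ and $t$.*

The proof is in Appendix D. The lifetime is at least of order $N^{(r-1)/2}$. If no resonance (6) is present, it exceeds every power of $N$.

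No assumption is made about resonances that annihilate quasi-particles, such as those of Beliaev and Landau. In [6] these were excluded one at a time, at cubic order. For the state (5), Eq. (10) excludes them at all orders and in any combination.

## V. Triplet resonances

A resonant triplet has $q_1+q_2+q_3=2\pi$, so the $\theta_i$ are the angles of a triangle. Appendix C shows that the resonance condition is

$$
\tan p=T\equiv\frac{e_1+e_2+e_3}{2s_1s_2s_3}. \tag{11}
$$

An $M$-site ring has one line for each partition $\ell_1+\ell_2+\ell_3=M$ into positive integers. For $M=4$ we get $\tau=\sqrt{1+2\gamma}+\sqrt{1+\gamma}$, which is equivalent to the formula of [6]. As $M$ grows, the lines densely fill the region $\tau\ge\tau_3=\sqrt{3+4\gamma}$, and never leave it.

**The coupling.–** Write the creation part of $H_3$ as $\frac1{6\sqrt M}\sum V\,c_{q_1}^\dagger c_{q_2}^\dagger c_{q_3}^\dagger$. On resonance,

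$$
V=-\frac g2\,\frac{z_1+z_2+z_3-3z_1z_2z_3}{\sqrt{z_1z_2z_3}}. \tag{12}
$$

Since $0<z_i<1$, this never vanishes. On any triplet line of a fixed ring, Appendix D gives for small $\sigma$

$$
1-P(\sigma\sqrt\nu)=\frac{\sigma^2}{6M}\sum_{E=0}V^2+O(\sigma^3+\varepsilon). \tag{13}
$$

Together with Eq. (10) for $r=2$, this shows that the decay time on every such line is of order $\sqrt N$.

## VI. Exponential decay

In a large ring no tuning to a line is needed.

**Theorem 3.** *Fix $\tau\ne\tau_3$ and $0<\eta<1/2$. Let $M,N\to\infty$ with $M^{1+\eta}\le\nu\le M^{2-\eta}$. Then for every $\sigma\ge0$*

$$
P(\sigma\nu/M)\ \longrightarrow\ e^{-\kappa_3\sigma}, \tag{14}
$$

$$
\kappa_3=\frac1{12\pi}\int_{q_1,q_2>0,\ q_1+q_2<2\pi}V^2\,\delta(E)\,dq_1dq_2. \tag{15}
$$

*The rate $\kappa_3$ is zero for $\tau<\tau_3$, and is finite and positive for every $\tau>\tau_3$. It jumps at the threshold:*

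$$
\kappa_3(\tau_3+0)=\frac{2J}{3\sqrt3}\,\frac{\gamma^4}{(1+\gamma)(1+2\gamma)}. \tag{16}
$$

The proof is in Appendices C and E. It also shows that the number of emitted triplets becomes Poisson distributed, with mean $\kappa_3\sigma$. The decay rate is thus $\kappa_3/\nu$ per site.

The window for $\nu$ has a simple meaning. The lower bound keeps the number of virtual quasi-particles small. The upper bound makes the decay faster than a trip of a quasi-particle around the ring.

## VII. Decay in the higher bands

In band $r$ all processes of lower order are virtual. Appendix D absorbs them into a dressed state $\Psi_\chi$, which differs from $\Psi$ by $O(\varepsilon)$ at fixed $M$. The label $\chi$ is a smooth cutoff around the solutions of Eq. (6). What remains is a vertex $V_r$ that creates $r$ quasi-particles. Let $P_\chi$ be the exact survival probability of $\Psi_\chi$.

**Theorem 4.** *For every $r\ge3$ and almost every $(\gamma,\tau)$ in band $r$,*

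$$
\lim_{t\to\infty}\lim_{M\to\infty}\lim_{N\to\infty}\ \frac{\nu^{r-2}\,[1-P_\chi(t)]}{Mt}=\kappa_r, \tag{17}
$$

$$
\kappa_r=\frac{2\pi}{r!}\int|V_r|^2\,\delta(E)\,\frac{d^{r-1}q}{(2\pi)^{r-1}}. \tag{18}
$$

*The limit is independent of $\chi$, and $0<\kappa_r<\infty$.*

Positivity is the main point. The vertex $V_r$ is a sum of many tree diagrams, and such sums cancel on resonance in integrable models. Appendix F shows that in the BHH they do not cancel, for any $r$. The golden-rule rate per site is therefore $\kappa_r\nu^{2-r}$, and its exponent changes by one at each border (9).

## VIII. Discussion

The region usually labelled dynamically stable consists of bands with exact borders, each with its own power law for the decay rate. At large filling every one of these power laws dominates the exponentially small phase-slip rate. The triplet threshold is the most accessible prediction. For weak interaction it lies at $p=\pi/3$, well below the dynamical instability.

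The emitted quasi-particles reduce the current. In the Bogoliubov approximation a resonant set changes the current $\partial\mathcal H/\partial p$ by $\partial E/\partial p$. This is negative, because $Je_i$ decreases with $p$ and $\sum_i\sin q_i>0$ on resonance.

The results have three limits. They concern the survival of the dressed flow-state, and do not describe the later chaotic stage in which a macroscopic part of the current is lost. The full exponential law is proved for triplets only; for $r\ge4$ we obtain the initial rate, in the order of limits (17). Attractive interactions are not treated.

## Appendix A: The density-phase expansion

**Fields.–** Work with functions on the hyperplane $\sum_jx_j=0$. Define

$$\pi_j=-i\partial_j,\qquad y_j=\pi_{j+1}-\pi_j,\qquad \bar x_j=\tfrac12(x_{j+1}+x_j),\qquad d_j=\tfrac12(x_{j+1}-x_j).$$

Let $\mathbf l_j$ have entry $+1$ at site $j+1$ and $-1$ at site $j$. On the physical configurations, exactly,

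$$
(a_{j+1}^\dagger a_j\varphi)(x)=\nu\,\rho(\varepsilon x'_j,\varepsilon x'_{j+1})\,\varphi(x-\varepsilon\mathbf l_j),\qquad x'=x-\tfrac\varepsilon2\mathbf l_j, \tag{A1}
$$

where $\rho(\xi,\xi')=[(1+\xi)_+(1+\xi')_+]^{1/2}$. The coefficient vanishes whenever the shift would produce a negative occupation.

Up to a constant, $\mathcal H$ is therefore the Weyl quantization of $\sum_j[\frac g2x_j^2-K\nu\rho\cos(p-\varepsilon y_j)]$. The linear terms sum to zero, and the next terms are

$$
H_2=\sum_j\Big[\frac J2(y^2+d^2)+\frac g2x^2-J\tau\bar xy\Big]_j,\qquad
H_3=\frac J2\sum_j\Big[\bar x(y^2-d^2)+\tau\Big(\frac{y^3}3+d^2y\Big)\Big]_j .
$$

The substitution

$$
\begin{pmatrix}\bar x_j\\ d_j\\ y_j\end{pmatrix}=\frac1{\sqrt M}\sum_q\begin{pmatrix}\sqrt z\cos\theta\\ is\sqrt z\\ s/\sqrt z\end{pmatrix}e^{iq(j+1/2)}c_q+\text{h.c.} \tag{A2}
$$

gives Eq. (4), with the zero-point energy absorbed in $E_0$. All entries in (A2) are $O(\sqrt s)$. Hence, in the normal-ordered form of $H_k$, the terms of degree $l$ conserve quasi-momentum and have kernels $O(M^{1-l/2})$. There are no linear terms, since the mode $q=0$ is absent.

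**Error bounds.–** Let $\Omega$ be the Gaussian vacuum, and let $\mathcal F_D$ be the space of states with at most $D$ quasi-particles. The integer configurations form a lattice $\Lambda$ in the hyperplane. Let $R$ restrict a function to the points with all $n_j\ge0$, and multiply it by the square root of the cell volume. Then $\Psi=R\Omega/\|R\Omega\|$.

**Lemma.** *Fix $L\ge2$. Let $\nu$ be large, $M\le\nu$ and $D=O(\log\nu)$. For unit vectors $\varphi,\varphi'\in\mathcal F_D$,*

$$
\langle R\varphi,R\varphi'\rangle=\langle\varphi,\varphi'\rangle+O(\varepsilon^L), \tag{A3}
$$

$$
\Big\|(\mathcal H-E_0)R\varphi-R\sum_{k=2}^L\varepsilon^{k-2}H_k\varphi\Big\|\le CM\varepsilon^{L-1}(D+1)^C, \tag{A4}
$$

*with constants independent of $M$.*

*Proof.* Apply Poisson summation to $\bar\varphi\varphi'$ on any translate of $\Lambda$. The normalized sum differs from the integral by at most $\sum_{\mathbf k\ne0}|\langle\varphi,e^{i\mathbf k\cdot x}\varphi'\rangle|$. Here $\mathbf k=2\pi\sqrt\nu\,\mathbf m$, and $\mathbf m\in\mathbb Z^M$ is taken modulo constant vectors. Since $z\ge s^2/\sqrt{1+\gamma}$,

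$$\alpha^2\equiv\langle\Omega,(\mathbf k\cdot x)^2\Omega\rangle=\sum_qz_q|k_q|^2\ge c\,\nu\sum_j(m_{j+1}-m_j)^2 .$$

Normal ordering of the exponential bounds each term by $e^{-\alpha^2/2+2\alpha\sqrt D}\le e^{4D-\alpha^2/4}$. Summing over the differences $m_{j+1}-m_j$ gives an error of at most $CMe^{4D-c'\nu}$. So lattice norms and $L^2$ norms agree to this accuracy, on every translate of $\Lambda$.

By (A2), the fields $x_j$ and $y_j$ have norm at most $C\sqrt{D+1}$ on $\mathcal F_D$. An unphysical point has $|\varepsilon x_j|>1$ for some $j$. The weight of such points is therefore at most $2\sum_j\|(\varepsilon x_j)^k\varphi\|^2\le C_kM\varepsilon^{2k}(D+1)^k$ for any $k$. This proves (A3).

In (A1), replace $\rho$ by its Taylor polynomial of degree $L$. The error is at most $C(|\xi|+|\xi'|)^{L+1}$ on the whole plane. Expand the shift of $\varphi$ to the same order, with integral remainder, and discard all terms above order $\varepsilon^L$.

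Each error is bounded by $\varepsilon^{L+1}$ times a product of boundedly many fields $x_j,x_{j+1},y_j$ acting on $\varphi$, evaluated on a translate of $\Lambda$. Its norm is at most $C\varepsilon^{L+1}(D+1)^C$. Multiplying by $\nu$ and summing over the bonds gives (A4). ∎

## Appendix B: The thresholds

Put $a=\pi/r$. If there are fewer than $r$ quasi-particles, add entries $q_i=0$. Let $\Xi=\sum_is_i\cos\theta_i$, so that $E=2J(\sum e_i-\tau\Xi)$. We prove below that

$$
\Xi\le\cot a\sum_is_i^2,\qquad \Xi\le\cos a\sum_is_i. \tag{B1}
$$

By the Cauchy-Schwarz inequality, $\sqrt{s^2+\gamma}\sqrt{\sin^2a+\gamma}\ge s\sin a+\gamma$. Hence

$$
\sqrt{\sin^2a+\gamma}\,\sum e_i\ \ge\ \sin a\sum s_i^2+\gamma\sum s_i\ \ge\ \frac{\sin^2a+\gamma}{\cos a}\,\Xi .
$$

Thus $\sum e_i\ge\tau_r\Xi$, which gives Eq. (8).

**First inequality.–** Since the $q_i$ sum to zero modulo $2\pi$, there is an $r$-periodic sequence of unit complex numbers with $\xi_{i+1}=e^{iq_i}\xi_i$. The form $\mathrm{Re}\sum_ie^{-ia}\bar\xi_i\xi_{i+1}$ describes a ring with flux $\pi$, and has eigenvalues $\cos[(2\ell-1)a]\le\cos a$. Therefore $\sum_i\cos(q_i-a)\le r\cos a$. Expanding the cosines gives the first inequality.

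**Second inequality.–** Let $G(\theta)=|\sin\theta|\cos a-\sin\theta\cos\theta$, which has period $\pi$. We need $\sum G(\theta_i)\ge0$. Choose representatives $\theta_i\in(-\pi/3,2\pi/3]$. Their sum is $k\pi$ with $k$ an integer. On this interval,

$$
G(\theta)\ge-(1-\cos a)\,\theta,\qquad G(\theta)\ge\sin^2a\,(\theta-a). \tag{B2}
$$

For $\theta<0$ we have $G\ge|\sin\theta|\ge|\theta|/2$, which implies both bounds. For $\theta\ge0$ the first bound follows from $\cos\theta\le1$ and $\sin\theta\le\theta$.

The second bound is the tangent to $G$ at $\theta=a$. Since $G''=\sin\theta\,(4\cos\theta-\cos a)$, the function is convex from $0$ to a point beyond $a$, and concave afterwards. It therefore suffices to check the endpoint $2\pi/3$. There $G\ge\sqrt3/2$. The tangent has the value $\sin^2a\,(2\pi/3-a)$, which increases with $a\le\pi/3$ and so is at most $\pi/4<\sqrt3/2$.

Summing the first bound of (B2) if $k\le0$, or the second if $k\ge1$, proves the claim.

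**Existence of resonances.–** Regard the momenta as a point of the torus $\mathbb T^{r-1}$. Near its origin $\Xi=\frac12\sum\sin q_i=O(|q|^3)$, and hence

$$E\ge c|q|\qquad\text{for small }|q|. \tag{B3}$$

For $\tau\ge\tau_r$ we have $E\le0$ at $q^*=(2\pi/r,\dots,2\pi/r)$. The corners of the simplex $\{q_i>0,\ \sum q_i=2\pi\}$ represent the origin, so $E>0$ near them. By continuity $E$ vanishes somewhere in the simplex. ∎

## Appendix C: The triplet amplitude

Let $S=s_1s_2s_3$ and $Z=z_1z_2z_3$. If $\sum q_i=4\pi$, then $\Xi=-2S$ and $E>0$. If $\sum q_i=2\pi$, then $\Xi=2S$ and $E=4JS(T-\tau)$. This proves Eq. (11).

In the latter case, inserting (A2) into $H_3$ gives

$$
V=-\frac{JS}{\sqrt Z}\Big[\sum_i\cot\theta_i\,(z_i+Z)+\tau\,(1-z_1z_2-z_2z_3-z_3z_1)\Big].
$$

The law of cosines gives $2S\cot\theta_1=s_2^2+s_3^2-s_1^2$, and on resonance $2S\tau=\sum s_i^2/z_i$. Collecting the coefficient of each $s_i^2$, we find that $2S$ times the bracket equals

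$$\sum_{\rm cyclic}s_1^2\,(z_1^{-1}-z_1)(1-z_2z_3)=\gamma\,(z_1+z_2+z_3-3Z),$$

where we used $s^2(z^{-2}-1)=\gamma$. This proves Eq. (12).

**The resonance curve is regular.–** Fix $\theta_3$, and put

$$X=s_1s_2=\tfrac12[\cos(\theta_1-\theta_2)+\cos\theta_3],\qquad Y=\frac{s_1^2+s_2^2}{X}=\frac{s_3^2}{X}+2\cos\theta_3 .$$

Then

$$\frac{(e_1+e_2)^2}{X^2}=Y^2-2+\frac{\gamma Y}X+2\sqrt{1+\frac{\gamma Y}X+\frac{\gamma^2}{X^2}}$$

decreases with $X$. So $T=(e_1+e_2+e_3)/(2s_3X)$ has a strictly negative derivative in $X$. A critical point of $T$ must have $\theta_1=\theta_2$, and by symmetry it is the equilateral triangle.

Also $T\ge\sqrt\gamma\,\sum s_i/(2S)$, which diverges at the boundary of the simplex. For $\tau>\tau_3$, the set $T=\tau$ is therefore a nonempty compact curve on which $\nabla E\ne0$. Hence $0<\kappa_3<\infty$.

**The jump.–** At threshold, and at $q_i=2\pi/3$, we have

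$$z^2=\frac3{3+4\gamma},\qquad V^2=\frac{9g^2(1-z^2)^2}{4z},\qquad \omega''=\frac{J(9-z^4)}{8z}.$$

Nearby, $E\approx E_{\min}+\omega''(\delta q_1^2+\delta q_1\delta q_2+\delta q_2^2)$. Therefore $\int\delta(E)\,dq_1dq_2\to2\pi/(\sqrt3\,\omega'')$, and $\kappa_3\to V^2/(6\sqrt3\,\omega'')$. This is Eq. (16).

## Appendix D: Dressed flow-states

Fix $M$. Represent $c_q^\dagger$ by a variable $w_q$, $c_q$ by $\partial/\partial w_q$, and $\Omega$ by $1$. Set $Y=\sum_{k=3}^r\varepsilon^{k-2}Y_k(w)$. As a formal series,

$$
e^{-Y}\Big(\sum_k\varepsilon^{k-2}H_k\Big)e^Y\,1=\sum_{k=3}^r\varepsilon^{k-2}(H_2Y_k+Q_k)+O(\varepsilon^{r-1}). \tag{D1}
$$

The polynomial $Q_k$ depends only on $Y_3,\dots,Y_{k-1}$, and it conserves quasi-momentum.

By induction, $Y_k$ and $Q_k$ have degree at most $k$. Indeed, a term that contains $H_l$ and factors $Y_{k_i}$ contributes at $k=l+\sum(k_i-2)$. Each factor uses at least one derivative, so the degree is at most $k$. Equality requires top-degree terms throughout, and exactly one derivative per factor. The top-degree parts therefore obey the classical recursion obtained from $h(w,\partial Y)$, where $h(w,c)$ is the classical Hamiltonian.

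The operator $H_2$ multiplies each monomial by its energy $E$. Every monomial of $Q_k$ with $E\ne0$ can thus be cancelled by the choice of $Y_k$. Constants go into a shifted energy $E'=E_0+O(\varepsilon^2)$.

Truncate $e^Y$ after order $\varepsilon^{r-2}$, apply $R$, and normalize. By the Lemma we get a state $\Psi'=\Psi+O(\varepsilon)$ with

$$
(\mathcal H-E')\Psi'=\varepsilon^{r-2}R\varphi_r+O(\varepsilon^{r-1}), \tag{D2}
$$

where $\varphi_r$ is the part of $Q_r$ that is left uncancelled.

**Theorem 2.–** Here everything can be cancelled, so $\varphi_r=0$. Then $\|e^{-i(\mathcal H-E')t}\Psi-\Psi\|\le C(\varepsilon+\varepsilon^{r-1}t)$, which implies Eq. (10). ∎

**Resonant case.–** Duhamel's formula and (A4) give $e^{-i(\mathcal H-E')t}R\varphi_r=Re^{-iH_2t}\varphi_r+O(\varepsilon t)$. Applying the formula again, with (D2),

$$
e^{-i(\mathcal H-E')t}\Psi'-\Psi'=-i\varepsilon^{r-2}R\int_0^te^{-iH_2t'}\varphi_r\,dt'+O\big(\varepsilon^{r-1}(t+t^2)\big). \tag{D3}
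$$

The loss probability is the squared norm of the part of (D3) orthogonal to $\Psi'$, and $\varphi_r\perp\Omega$. Taking $r=3$, keeping the resonant triplets in $\varphi_3$, and setting $t=\sigma/\varepsilon$ gives Eq. (13).

**The limit in Theorem 4.–** Let $\mathcal O\subset\mathbb T^{r-1}$ be the open set on which no proper nonempty subset of the $q_i$ sums to zero modulo $2\pi$. For $\tau<\tau_{r-1}$, Theorem 1 gives $E>0$ outside $\mathcal O$, except at the origin. Together with (B3), this shows that $\{q\ne0:E\le0\}$ is a compact subset of $\mathcal O$. Theorem 1 also shows that all nonconstant monomials of degree below $r$ can be cancelled.

Write the top part of $Q_r$ as $\frac{M^{1-r/2}}{r!}\sum V_r\,w_{q_1}\cdots w_{q_r}$. By the classical recursion, $V_r$ is a finite sum of trees. Their vertices come from (A2), and their denominators are energies of at most $r-1$ quasi-particles with zero total quasi-momentum. Each internal line carries the momentum of a proper subset of the $q_i$. Hence on $\mathcal O$ the function $V_r$ is independent of $M$, and it is analytic in $(q,\gamma,\tau)$ for $\tau<\tau_{r-1}$.

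Choose a smooth symmetric $\chi(q)$, supported in $\mathcal O$ and equal to one near the resonant surface $\{q\neq0:E=0\}$. Cancel everything except $\chi V_r$, and call the resulting state $\Psi_\chi$. Then (D3) gives

$$
\lim_{N\to\infty}\nu^{r-2}[1-P_\chi(t)]=\frac{M^{2-r}}{r!}\sum_q\chi^2|V_r|^2G_t(E),\qquad G_t(E)=\frac{4\sin^2(Et/2)}{E^2}.
$$

After division by $M$ this is a Riemann sum. Wherever the resonant surface is regular, the limit $G_t/t\to2\pi\delta(E)$ yields Eqs. (17) and (18). Regularity and positivity are proved in Appendix F.

## Appendix E: The exponential law

Let $0\le t\le t_*=\sigma\nu/M$ with $\sigma>0$. The assumptions imply

$$t_*\to\infty,\qquad t_*/M\to0,\qquad \varepsilon t_*\le\sigma M^{-\eta/2},\qquad \varepsilon^2M\le M^{-\eta}.$$

Take $D=\lceil\log\nu\rceil$. Operator norms below refer to states with $O(D)$ quasi-particles, and $\lesssim$ ignores constants and powers of $D$.

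**The trial state.–** For a symmetric kernel that conserves quasi-momentum, define

$$B^\dagger(f)=6^{-1/2}\sum f\,c_{q_1}^\dagger c_{q_2}^\dagger c_{q_3}^\dagger .$$

Then $H_3=B^\dagger(v)+B(v)+W$, where $v=V/\sqrt{6M}$ and $W$ contains the Beliaev and Landau terms. We use

$$
\varphi(t)=e^{\xi}\sum_{k=0}^D\frac{B^\dagger(f)^k}{k!}\,\Omega,\qquad i\dot f=Ef+\varepsilon v,\qquad i\dot\xi=\varepsilon\langle v,f\rangle,
$$

with $f=0$ and $\xi=0$ at $t=0$. These equations imply $2\,\mathrm{Re}\,\xi=-\|f\|^2$, as well as

$$
|f|\le C\varepsilon tM^{-1/2},\qquad \|f\|^2=\frac{\varepsilon^2}{6M}\sum_qV^2G_t(E).
$$

**The number of triplets.–** The zeros of $E$ are the origin and the resonance curve. Near the origin $V^2\le C|q|^3$ by (A2), and $E\ge c|q|$ by (B3). So $V^2G_t$ is bounded away from the curve, and that region contributes $O(\varepsilon^2M)\to0$ to $\|f\|^2$. For $\tau<\tau_3$ there is no other contribution.

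Near the curve, insert a smooth cutoff. We have $|G_t'|\le Ct^3/(1+t^2E^2)$, and $E$ varies by $O(1/M)\ll1/t_*$ within a grid cell. Since $\nabla E\ne0$, the average over the grid differs from the integral by $O((t+t^2)/M)$. The integral is $O(t)$, and its large-$t$ form follows from $G_t/t\to2\pi\delta(E)$. Therefore $\|f\|$ is bounded for $t\le t_*$, and

$$\|f(t_*)\|^2\to\kappa_3\sigma. \tag{E1}$$

**Operator bounds.–** A normal-ordered monomial has norm $\lesssim$ the norm of its kernel, regarded as a map from the annihilated to the created quasi-particles.

The Hilbert-Schmidt norm and the kernel bounds of Appendix A give

$$\|B^\dagger(v)\|\lesssim\sqrt M,\qquad \|H_4-\langle\Omega,H_4\Omega\rangle\|\lesssim\sqrt M .$$

The kernel of $W$ maps different one-particle momenta to orthogonal two-particle vectors of norm $O(1)$. Hence $\|W\|\lesssim1$.

Finally, $X(f',f)\equiv[B(f'),B^\dagger(f)]-\langle f',f\rangle$ is the sum of a one-body and a two-body operator. At each total momentum their kernels have rank at most one, and norm at most $CM\sup|f'|\sup|f|$. Thus

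$$\|X(v,f)\|\lesssim\varepsilon t_*,\qquad\|X(f,f)\|\lesssim\varepsilon^2t_*^2. \tag{E2}$$

Let $\beta_k$ be the norm of $B^\dagger(f)$ on the sector with $3k$ quasi-particles. The commutation relation gives $\beta_k^2\le\beta_{k-1}^2+\|f\|^2+o(1)$, with $\beta_{-1}=0$. Hence $\beta_k^2\le C(k+1)$ and $\|B^\dagger(f)^k\Omega\|\le C^k\sqrt{k!}$. In particular $\|\varphi\|$ is bounded. For fixed $k$, the same relation gives

$$\|B^\dagger(f)^k\Omega\|^2=k!\,\|f\|^{2k}+o(1). \tag{E3}$$

**The error.–** Apply $i\partial_t-H_2-\varepsilon B^\dagger(v)-\varepsilon B(v)$ to $\varphi$. By the equations for $f$ and $\xi$, only two kinds of terms remain:

- Terms at the truncation order $k=D$. They carry the factor $C^D/\sqrt{D!}$, and are smaller than any power of $1/\nu$.
- Terms in which one $B^\dagger(f)$ is replaced by $\varepsilon X(v,f)$. By (E2), their sum has norm $\lesssim\varepsilon^2t_*\sum_kC^k/\sqrt{k!}\lesssim\varepsilon^2t_*$.

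We add the errors due to $W$, to $H_4$, and to (A4) with $L=4$. With $E'=E_0+\varepsilon^2\langle\Omega,H_4\Omega\rangle$, Duhamel's formula gives

$$
\big\|e^{-i(\mathcal H-E')t_*}R\Omega-R\varphi(t_*)\big\|\lesssim t_*\big(\varepsilon^2t_*+\varepsilon+\varepsilon^2\sqrt M+\varepsilon^3M\big)\lesssim M^{-\eta/2}.
$$

This tends to zero. By (A3) and (E1), $P(t_*)=|e^\xi|^2+o(1)\to e^{-\kappa_3\sigma}$. By (E3), the weight of the $k$-triplet component tends to $e^{-\kappa_3\sigma}(\kappa_3\sigma)^k/k!$. ∎

## Appendix F: Non-vanishing of the amplitudes

We first show that $V_r(q^*)\ne0$ on the threshold $\tau=\tau_r$ for small $g$. Since $V_r$ is independent of $M$, we take $M=r$ and label the modes by $\ell$. Then $\omega_1=0$, while $\omega_\ell>0$ for $2\le\ell\le r-1$.

**A coordinate-free expression.–** Treat $w$ and $c$ as independent classical variables, and substitute the curve

$$w_k=\alpha_k\zeta^k,\qquad c_{r-k}=\beta_k\zeta^k\qquad(1\le k\le r-1),\qquad\alpha_1=1,\quad\beta_1=0.$$

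Let $\mathcal A$ be the coefficient of $\zeta^r$ in $h$. The quadratic part of $h$ contributes $\sum_k\omega_k\alpha_k\beta_{r-k}$, and the higher terms involve only indices $\le r-2$. Since $\omega_1=\beta_1=0$, the quantity $\mathcal A$ is independent of $\alpha_{r-1}$ and $\beta_{r-1}$.

Stationarity with respect to the variables of index $r-k$ determines $\alpha_k$ and $\beta_k$ from those of lower index, for $2\le k\le r-2$. So $\mathcal A$ has a unique stationary value $\mathcal A_*$.

An analytic change of coordinates that commutes with translations maps such curves to such curves, up to terms that do not affect $\mathcal A$. It acts on their coefficients by an invertible triangular map. For a given tangent at $\zeta=0$, the value $\mathcal A_*$ is therefore independent of the coordinates.

Now shift $c\to c+\partial Y$, using the top-degree parts of $Y_3,\dots,Y_{r-1}$. In the new coordinates $h(w,0)-h(0,0)$ starts at degree $r$, with kernel $V_r$. At $\beta=0$, the quantity $\mathcal A$ is thus independent of $\alpha_2,\dots,\alpha_{r-2}$, and these can be chosen to solve the remaining stationarity equations. Hence

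$$\mathcal A_*=r^{1-r/2}\,V_r(q^*)/r!\,.$$

**Evaluation.–** Use as coordinates the Fourier amplitudes $b_\ell$, $\ell\neq0$, of the classical field $\sqrt{1+x_j}\,e^{i\pi_j}$. The global phase is fixed by $b_0=(1-\sum_{\ell\ne0}\bar b_\ell b_\ell)^{1/2}$. Write the curve as $\bar b_k=F_k\zeta^k$ and $b_{r-k}=f_k\zeta^k$, and define

$$F=1+\sum_kF_k\zeta^k,\qquad f=1+\sum_kf_k\zeta^k .$$

Rescale $\zeta$ so that $F_1=1$, which multiplies $\mathcal A_*$ by a nonzero constant. With $[\,\cdot\,]_k$ denoting the coefficient of $\zeta^k$,

$$
\frac{\mathcal A}r=\sum_{k=1}^{r-1}(\delta_k-g)F_kf_{r-k}+\frac g2[F^2f^2]_r,\qquad \delta_k=K\Big[\cos p-\cos\Big(\frac{2\pi k}r-p\Big)\Big].
$$

The stationarity equations are

$$(\delta_k-g)F_k+g[F^2f]_k=0,\qquad(\delta_{r-k}-g)f_k+g[Ff^2]_k=0\qquad(2\le k\le r-2).$$

The second equation also holds for $k=1$, because $\mathcal A$ is independent of $F_{r-1}$.

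Let $g\to0$ along the threshold. Then $p\to\pi/r$, and $\delta_k$ has a positive limit $\delta_k^0$ for $2\le k\le r-1$. Induction on $k$ gives

$$F_k=(-g)^{k-1}[A_k+o(1)],\qquad f_k=(-g)^k[B_k+o(1)],$$

where $A_1=B_0=1$ and

$$
\delta_k^0A_k=\sum_{\substack{i+j+l=k\\ i,j\ge1}}A_iA_jB_l,\qquad \delta_{r-k}^0B_k=\sum_{\substack{i+j+l=k\\ i\ge1}}A_iB_jB_l .
$$

All the $A_k$ and $B_k$ are therefore positive.

The polynomial $\mathcal A$ is homogeneous of weight $r$ when $F_k$ and $f_k$ have weight $k$. Set $F_{r-1}=f_{r-1}=0$. Euler's identity at the stationary point then gives

$$
\mathcal A_*=g[Ff^2]_{r-1}+gf_1[F^2f]_{r-1}=(-1)^rg^{r-1}\,[C_r+o(1)].
$$

The constant $C_r$ is a nonempty sum of products of the $A_k$ and $B_k$, so it is positive. Hence $V_r(q^*)\ne0$ for small $g$.

**From the threshold to the band.–** Scale out $J$, and define $T(q,\gamma)=\sum e_i/\Xi$ wherever $\Xi>0$. The resonant surface is the level set $T=\tau$. By Sard's theorem it is regular for almost every $\tau$.

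For each $\gamma$, let $\mathcal U_\gamma$ be the connected component of $\{\Xi>0,\ T<\tau_{r-1}\}$ that contains $q^*$. On it, $T$ takes every value in $[\tau_r,\tau_{r-1})$. Otherwise $\mathcal U_\gamma$ would lie in one of the compact sets $\{q\neq0:E\le0\}$ of Appendix D. It would then be both open and closed in the torus, which is impossible.

The set $\{(\gamma,q):q\in\mathcal U_\gamma\}$ is open and connected. On it the function $V_r(q;\gamma,T(q,\gamma))$ is analytic, and we have shown that it is not identically zero. Its zero set therefore has measure zero. By the coarea formula, for almost every $(\gamma,\tau)$ in band $r$, the resonant surface is regular and $V_r\ne0$ on a part of it with positive area. The surface is compact, so $0<\kappa_r<\infty$. ∎
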